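\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Res}{Res}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\bQ}}
\newcommand{\Ga}{\mathbb{G}_\mathrm{a}}
\newcommand{\Gm}{\mathbb{G}_\mathrm{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\ue}{\mathbf{e}}
\newcommand{\ui}{\mathbf{i}}
\newcommand{\uj}{\mathbf{j}}
\newcommand{\ut}{\mathbf{t}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\uz}{\mathbf{z}}

\begin{document}

\title[Small value estimates in arbitrary rank]
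{Small value estimates on subgroups of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a small value estimate for integer polynomials which are
small, together with some of their derivatives, on large boxes in a
coset of a finitely generated subgroup of $\Ga^{g_0}\times\Gm^{g_1}$.
The rank and the transcendence degree are arbitrary, and every
generator contributes to the exponent. For $\Ga$, $\Gm$ and
$\Ga\times\Gm$, under a Diophantine condition on the generators, we
reach the exponent of the box principle up to $O(1/\beta)$ for
polynomials of degree $n$ and norm $\exp(n^\beta)$. We reach it
exactly when the logarithm of the norm grows regularly and faster
than every power of $n$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The auxiliary polynomials of transcendence theory are small at many
points of a finitely generated group, but Gel'fond's criterion
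\cite{G} and its extension by Philippon \cite{P1} use only one of
these points. Roy proposed to look for criteria, called small value
estimates, which use them all. The box principle shows what to hope
for. With integer polynomials in $g$ variables, of degree $n$ and
with coefficients bounded by $e^h$, one can make $N$ values roughly
as small as $\exp(-n^gh/N)$. If substantially smaller values occur
for every large $n$, the points should be algebraic.

In one variable, this is known for derivatives at a single point
\cite{LR} and for translates of a point by the multiples of a
rational point \cite[Theorem 1.1, parts 1) and 2)]{R2}. For
$\Ga\times\Gm$, nearly optimal results of these two kinds are proved
in \cite{R4} and \cite{NR}. Much less is known when the generators
themselves are transcendental, because translating by them destroys
the integrality of the polynomials. For a box of side $n^\sigma$ in a
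group of rank $r$, the box principle predicts a gain of $r\sigma$ in
the exponent. For groups contained in a field of transcendence degree
one, Roy obtains a gain which stays below $2\sigma$ for $\Ga$
\cite{R2} and below $3\sigma$ for $\Gm$ \cite{R3}, however large $r$
may be. The one estimate of \cite{R2} which goes beyond transcendence
degree one concerns an arithmetic progression, and improves on
Gel'fond's criterion only for $\sigma>8/11$.

The original motivation for these questions was a conjectural
estimate equivalent to Schanuel's conjecture \cite{R1}. A proof of
the latter has just been announced \cite{O}. We make no use of it.
Our main concern is with points whose coordinates may be
algebraically independent, about which that conjecture says nothing.

In this paper we treat arbitrary rank and arbitrary transcendence
degree. Let $\|\cdot\|$ denote the maximum norm of a vector or of the
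coefficients of a polynomial. We say that a function
$h\colon\bN\to(0,\infty)$ has \emph{order} $\beta$ if $h(n)/n^\beta$
is eventually non-decreasing and $h(n+1)/h(n)$ is bounded. It has
order $\infty$ if it has every finite order. Thus $n^\beta$ has order
$\beta$, while $n^{\log n}$ and $e^n$ have order $\infty$. We fix an
integer $r\ge1$ and real numbers $\sigma>0$ and $\tau\ge0$, and we put
\[
 B_n=\{\ux\in\bZ^r\,;\,0\le x_1,\dots,x_r\le n^\sigma\}.
\]
For $\xi_0,\dots,\xi_r\in\bC$ and $\eta_0,\dots,\eta_r\in\bC^\times$,
write $\xi(\ux)=\xi_0+x_1\xi_1+\cdots+x_r\xi_r$ and
$\eta(\ux)=\eta_0\eta_1^{x_1}\cdots\eta_r^{x_r}$. Given $A>0$, we
consider the conditions
\begin{align}
 |x_1\xi_1+\cdots+x_r\xi_r|&\ge\exp(-c\|\ux\|^A),\label{eq:Da}\\
 |\eta_1^{x_1}\cdots\eta_r^{x_r}-1|&\ge\exp(-c\|\ux\|^A),\label{eq:Dm}
\end{align}
required for some $c>0$ and all non-zero $\ux\in\bZ^r$.

\begin{theorem}
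\label{thm:main}
Let $h$ have order $\beta\le\infty$. Consider one of the following
three situations.
\begin{enumerate}
\item[1)] $\gamma(\ux)=\xi(\ux)$, $\partial=d/dX$ and
 $\rho_0=1-r\sigma-\tau$, where \eqref{eq:Da} holds and
 $\beta>1+A\sigma$.
\item[2)] $\gamma(\ux)=\eta(\ux)$, $\partial=X\,d/dX$ and
 $\rho_0=1-r\sigma-\tau$, where \eqref{eq:Dm} holds and
 $\beta>1+\max\{1,A\}\sigma$.
\item[3)] $\gamma(\ux)=(\xi(\ux),\eta(\ux))$,
 $\partial=\partial/\partial X+Y\partial/\partial Y$ and
 $\rho_0=2-r\sigma-\tau$, where \eqref{eq:Da} and \eqref{eq:Dm} hold,
 $\tau>1$ and $\beta>(2r+2)^2+2A$.
\end{enumerate}
Suppose that the points $\gamma(\ux)$ are not all algebraic, that
$\rho_0>0$, and that
\begin{equation}
\label{eq:rho}
 \rho>\rho_0+
 \frac{\big(r\sigma+\max\{0,\tau-1\}\big)\rho_0}{\beta-\tau+\rho_0},
\end{equation}
the fraction being $0$ if $\beta=\infty$. Let $(P_n)_{n\ge n_0}$ be
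non-zero polynomials with integer coefficients, with $\deg P_n\le n$
and $\|P_n\|\le e^{h(n)}$. Then
\[
 \max\big\{|\partial^jP_n(\gamma(\ux))|\,;\,
      \ux\in B_n,\ 0\le j<n^\tau\big\}>\exp(-n^\rho h(n))
\]
for infinitely many $n$.
\end{theorem}

The conclusion is false for $\rho<\rho_0$ (Appendix \ref{sec:box}).
So the exponent is best possible when $\beta=\infty$. For finite
$\beta$ we do not reach $\rho_0$, but the fraction in \eqref{eq:rho}
is at most $1/(4\beta)$ in 1) and 2), and at most $1/(4\beta-8)$ in
3). Some Diophantine condition is necessary, by
\cite[Proposition A.2]{R2}.

To compare with earlier work, take $h(n)=n^\beta$ and
$\nu=\beta+\rho$. In 1) and 2), the condition \eqref{eq:rho} reads
\[
 \nu>1+\beta-\chi r\sigma-\tau,
 \qquad\text{where}\quad
 \chi=\frac{\beta-\tau}{\beta-\tau+\rho_0}>\frac12 .
\]
The gain is thus proportional to the rank. For a progression
$\xi_0+i\xi_1$ with $\xi_1\ne0$, condition \eqref{eq:Da} holds for
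every $A>0$, and the bound $\nu>3+\beta-(11/4)\sigma$ of
\cite[Theorem 1.1, part 6)]{R2} is replaced by
\[
 \nu>1+\beta-\sigma+\frac{\sigma(1-\sigma)}{1+\beta-\sigma}
\]
for all $\beta>1$. Under \eqref{eq:Da}, we also improve the exponent
of part 5) of that theorem and remove its hypothesis of algebraic
dependence. We do not supersede its parts 1) to 4), which exploit
rational translations and dilations. As far as we know, 3) is the
first estimate in dimension two in which transcendental generators
contribute to the exponent.

Theorem \ref{thm:main} follows from a result valid in any dimension.
Let $G=\Ga^{g_0}\times\Gm^{g_1}$ and $g=g_0+g_1$. We view $G(\bC)$
inside $\bC^g\subset\bP^g(\bC)$ and \emph{write its group law
additively}. Let $\partial_1,\dots,\partial_w$, with $1\le w\le g$,
be linearly independent integer combinations of the derivations
$\partial/\partial X_i$ $(i\le g_0)$ and $X_i\partial/\partial X_i$
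$(i>g_0)$. We use the usual notation $\partial^\uj$, $|\uj|$ and
$\uj!$ for $\uj\in\bN^w$. Let $\gamma_0,\dots,\gamma_r\in G(\bC)$,
and put
\[
 \gamma(\ux)=\gamma_0+x_1\gamma_1+\cdots+x_r\gamma_r,
 \qquad \rho_0=g-r\sigma-w\tau .
\]

\begin{theorem}
\label{thm:general}
Let $h$ have order $\beta>\max\{1,\tau\}$, with $\beta>1+\sigma$ if
$g_1>0$. Suppose that $\rho_0\ge0$, that \eqref{eq:rho} holds, and
that the following is true for every large $n$.
\begin{enumerate}
\item[(i)] There is a set $\cF_n$ of non-zero polynomials of
 $\bZ[X_1,\dots,X_g]$, of degree at most $n$ and norm at most
 $e^{h(n)}$, whose homogenizations have finitely many common zeros in
 $\bP^g(\bC)$, and such that
 \[
  |\partial^\uj P(\gamma(\ux))|\le\exp(-n^\rho h(n))
  \qquad(P\in\cF_n,\ \ux\in B_n,\ |\uj|<n^\tau).
 \]
\item[(ii)] For each $\ux\in B_n$ and each $\uj$ with $|\uj|<n^\tau$,
 there is a complex polynomial $Q$, of degree at most $n$ and norm at
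 most $e^{h(n)}$, such that $\partial^\uj Q(\gamma(\ux))=1$ and
 $\partial^\ui Q(\gamma(\uy))=0$ for all other pairs $(\uy,\ui)$ in
 the same range.
\end{enumerate}
Then $\gamma_0,\dots,\gamma_r$ belong to $G(\Qbar)$.
\end{theorem}

A criterion using one value at a time needs $\rho>g$ here. Hypothesis
(ii) says that the conditions in (i) are independent, so that it is
fair to count them. It holds for instance if $\tau=0$, $r\sigma<1$
and the points are at mutual distance $\exp(-o(h(n)/n))$ or more, as
one sees by taking products of linear factors.

Sections \ref{sec:result} and \ref{sec:zeros} produce a common zero
of $\cF_n$ near most of the points $\gamma(\ux)$. Our use of the
resultant and of a convex set of polynomials follows \cite{R4}, which
deals with one point. Section \ref{sec:descent} adapts the descent
from the proofs of Gel'fond's and Philippon's criteria. The main new
step is in \S\S\ref{sec:lines}--\ref{sec:exact}, where we show that
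these zeros obey the group law exactly. It ends with an argument in
the manner of the linearity test of Blum, Luby and Rubinfeld
\cite{BLR}. Theorem \ref{thm:main} is deduced in \S\ref{sec:interp}.

\medskip\noindent\textbf{Sketch of proof of 1), for $\tau=0$.}
Suppose that all the values are small. Most points $\gamma(\ux)$ with
$\ux\in B_n$ are then very close to a root $f(\ux)$ of $P_n$. The
exceptions are so few that they are negligible even in a much smaller
box $B_m$. For most $\ux\in B_m$, the number $f(\ux)$ is also a root
of $P_m$. So it has the precision of level $n$, but only the degree
and height of level $m$. This is enough for Liouville's inequality to
give $f(\ux)+f(\uy)=2f(\uz)$ for most solutions of $\ux+\uy=2\uz$,
provided that the precision is about the same at most points. We
prove this proviso by considering lines which pass through two points
of low precision and two of high precision. Hence $f$ agrees with an
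affine map on most of a large cube. This map has algebraic values and
does not change when $m$ increases by one. It must therefore be the
map that it approximates.

\section{Notation and preliminaries}
\label{sec:prelim}

Until the end of \S\ref{sec:exact}, we assume the hypotheses of
Theorem \ref{thm:general}. We may take $\beta$ finite, since
\eqref{eq:rho} is a strict inequality. The integer $n$ is large, and
implied constants do not depend on it. We put
\begin{gather*}
 \kappa=g-w\tau=\rho_0+r\sigma,\qquad h=h(n),\qquad U=n^\rho h,\\
 T=T_n=\lceil n^\tau/2\rceil,\qquad T'=\lceil T/2\rceil .
\end{gather*}
Note that $2(T-1)<n^\tau$. The numbers $n\log n$ and $T\log n$ are
$o(h)$, and so is $n^{1+\sigma}$ if $g_1>0$. We call a polynomial
\emph{moderate} if it has degree $O(n)$ and norm $e^{O(h)}$. If $P$ is
moderate, so is $\partial^\uj P$ for $|\uj|\le2T$.

Let $\exp_G\colon\bC^g\to G(\bC)$ be the exponential map, written in
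linear coordinates $u=(u',u'')\in\bC^w\times\bC^{g-w}$ for which
$\partial_1,\dots,\partial_w$ are the partial derivatives in $u'$.
Define $|u|_n=\max\{\|u'\|^T,\|u''\|\}$. We measure the proximity of
$\alpha\in G(\bC)$ to $\gamma(\ux)$ by
\[
 v_n(\alpha,\ux)=\max\big\{\log^+(1/|u|_n)\,;\,
       \alpha=\gamma(\ux)+\exp_G(u)\big\}\in[0,\infty],
\]
and we put $v_n(\alpha,\ux)=0$ for
$\alpha\in\bP^g(\bC)\setminus G(\bC)$. For $k\le n$, we have
\begin{equation}
\label{eq:levels}
 v_k(\alpha,\ux)\ge(T_k/T_n)v_n(\alpha,\ux)
 \gg(k/n)^\tau v_n(\alpha,\ux).
\end{equation}

\begin{lemma}
\label{lem:taylor}
Let $P$ be moderate, let $\ux\in B_n$, let $t\in\{1,\dots,T\}$ and
let $V\ge0$. For $i=1,2$, let $\alpha_i=\gamma(\ux)+\exp_G(u_i)$ with
$|u_i|_n\le e^{-V}$. Then
\[
 \Big|P(\alpha_2)-\sum_{|\uj|<t}\frac{(u_2'-u_1')^\uj}{\uj!}\,
 \partial^\uj P(\alpha_1)\Big|\le\exp\big(-tV/T+O(h)\big).
\]
\end{lemma}

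\begin{proof}
The function $P(\gamma(\ux)+\exp_G(u))$ is bounded by $e^{O(h)}$ for
$\|u\|\le5$. Expand it about $u_1$ and use Cauchy's inequalities,
noting that $\|u_2'-u_1'\|\le2e^{-V/T}$ and
$\|u_2''-u_1''\|\le2e^{-V}$.
\end{proof}

For $\ux\in B_n$ and $|\uj|<T$, let $Q_{\ux,\uj}$ be $\uj!$ times the
polynomial given by (ii). It is moderate. Suppose that
$v_n(\alpha,\ux)$ and $v_n(\alpha,\uy)$ are both at least $V>0$ for
distinct $\ux,\uy\in B_n$. By the lemma, $Q_{\ux,0}(\alpha)$ is within
$e^{-V+O(h)}$ of both $1$ and $0$. Hence there is a constant $c_0>0$
such that, for each $\alpha$, at most one $\ux\in B_n$ satisfies
$v_n(\alpha,\ux)\ge c_0h$. When this inequality holds, we say that
$\alpha$ is \emph{attached} to $\ux$.

Let $\hgt$ be the absolute logarithmic Weil height on $\bP^g(\Qbar)$.
The words \emph{orbit}, \emph{stable} and \emph{invariant} refer to
the Galois group of $\Qbar/\bQ$. For a point $\alpha$ and a finite
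set $Y$ of algebraic points, we put
\[
 \omega_n(\alpha)=h(n)+n\hgt(\alpha),\qquad
 \omega_n(Y)=\sum_{\alpha\in Y}\omega_n(\alpha).
\]
The product formula gives Liouville's inequality in the following
form. If a moderate polynomial $R$ with integer coefficients does not
vanish on an orbit $Y\subset G(\Qbar)$, then
\begin{equation}
\label{eq:liouville}
 \sum_{\alpha\in Y}\log^+\frac1{|R(\alpha)|}\ll\omega_n(Y).
\end{equation}

Finally, let $Z_n$ be the set of common zeros in $G(\bC)$ of the
polynomials $\partial^\uj P$ with $P\in\cF_n$ and $|\uj|<T$. Define
$Z_n'$ in the same way with $|\uj|<T'$. Then $Z_n\subseteq Z_n'$ are
finite stable subsets of $G(\Qbar)$.

\section{Estimates for the resultant}
\label{sec:result}

We identify polynomials of degree at most $2n$ with forms of degree
$2n$ in $X_0,\dots,X_g$. For $\alpha\in\bP^g(\bC)$, we denote by $\ua$
a representative of norm $1$. Let $\Res$ be the resultant of $g+1$
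forms of degree $2n$. It has integer coefficients and degree $(2n)^g$
in each form. We use two further facts.
\begin{enumerate}
\item[(R1)] We have $\log\|\Res\|\ll n^g\log n$ \cite{S}. Thus
 $|\Res|\le\exp(O(n^gh))$ on forms of norm $e^{O(h)}$.
\item[(R2)] Let $I$ be the space of forms of degree $2n$ vanishing on
 a finite subscheme of $\bP^g$ of length $l\ge1$. If $I$ has finitely
 many common zeros, then $\Res$ vanishes to order at least $l$ at each
 point of $I^{g+1}$ \cite[Theorem 5.2]{R4}.
\end{enumerate}

Multiply the homogenizations of the elements of $\cF_n$ by all the
monomials which bring them to degree $2n$. The resulting forms have
finitely many common zeros. We can therefore choose successively
integer combinations $F_1,\dots,F_g$ of them such that $F_i$ vanishes
on no component of $F_1=\cdots=F_{i-1}=0$. As there are at most
$(2n)^g$ components to avoid, we need at most $(2n)^g$ terms, with
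coefficients at most $(2n)^g$. So the $F_i$ are moderate, and
Leibniz' formula gives
\begin{equation}
\label{eq:Fsmall}
 |\partial^\uj F_i(\gamma(\ux))|\le e^{-U+O(h)}
 \qquad(\ux\in B_n,\ |\uj|<T).
\end{equation}
Let $Z$ be the finite set of their common zeros in $\bP^g(\bC)$, and
let $k(\alpha)$ be their intersection multiplicity at $\alpha\in Z$.
We define an invariant weight on $Z$ by
\[
 \mu(\alpha)=k(\alpha)/\ell,\qquad\text{where}\quad
 \ell=\binom{T-1+w}{w}\asymp n^{w\tau}.
\]

\begin{lemma}
\label{lem:size}
We have $\mu\ge1$ on $Z_n$, and
\[
 \sum_{\alpha\in Z}\mu(\alpha)\omega_n(\alpha)\ll n^\kappa h,
 \qquad \omega_n(Z_n')\ll n^\kappa h .
\]
Moreover, there is a number $c$ with $|c|\ge1$ such that
$\Res(F,F_1,\dots,F_g)=c\prod_{\alpha\in Z}F(\ua)^{k(\alpha)}$ for all
forms $F$ of degree $2n$.
\end{lemma}

\begin{proof}
The factorization, with some $c\ne0$, is Poisson's formula. Take
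$F=L^{2n}$ for a generic linear form $L$. By Gauss' lemma, we get an
integer multiple of the corresponding product of powers of the
primitive Chow forms of the orbits in $Z$. Hence
\[
 \log|c|\ge2n\sum_{\alpha\in Z}k(\alpha)\hgt(\alpha)\ge0 .
\]
The mean of $\log|L(\ua)|$ over the forms $L$ with coefficients of
modulus $1$ is non-negative, so (R1) gives $\log|c|\ll n^gh$. As
$\sum k(\alpha)=(2n)^g$, the first estimate follows.

For $\alpha\in Z_n$, the map $P\mapsto P(\alpha+\exp_G(u',0))$ sends
the local ring of the complete intersection at $\alpha$ onto
$\bC[u']/(u')^T$. Thus $k(\alpha)\ge\ell$. The same argument with $T'$
gives $\mu\gg1$ on $Z_n'$, whence the second estimate.
\end{proof}

For a non-empty subset $E$ of $B_n$, put
$v_n(\alpha,E)=\max_{\ux\in E}v_n(\alpha,\ux)$. Let $I_E$ be the space
of polynomials $P$ of degree at most $2n$ with
$\partial^\uj P(\gamma(\ux))=0$ for all $\ux\in E$ and $|\uj|<T$. For
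any $P$ of degree at most $2n$, we have
\begin{equation}
\label{eq:proj}
 P-\sum_{\ux\in E}\sum_{|\uj|<T}
 \frac{\partial^\uj P(\gamma(\ux))}{\uj!}\,Q_{\ux,\uj}\in I_E .
\end{equation}

\begin{lemma}
\label{lem:close}
For each $\alpha\in\bP^g(\bC)$, there is a form $F\in I_E$ with
$\|F\|\le1$ and $|F(\ua)|\ge\exp(-v_n(\alpha,E)-O(h))$. In
particular, the common zeros of $I_E$ are the points $\gamma(\ux)$
with $\ux\in E$.
\end{lemma}

\begin{proof}
Let $\varepsilon$ be the maximum of $|F(\ua)|$ on the unit ball of
$I_E$. We may assume that $\varepsilon\le e^{-c_1h}$ for a large
constant $c_1$. Write $a\approx b$ when
$|a-b|\le\varepsilon e^{O(h)}$.

Let $\ua=(a_0,\dots,a_g)$. Since $\deg Q_{\ux,\uj}\le n$, formula
\eqref{eq:proj} with $P=X_i^{2n}$ gives
$|a_i|^{2n}\le e^{O(h)}(|a_0|^n+\varepsilon)$. Hence
$|a_0|^n\ge e^{-O(h)}$. So $\alpha=(\alpha_1,\dots,\alpha_g)$ lies in
$\bC^g$, and $P(\alpha)\approx0$ for each moderate $P\in I_E$.

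Taking $P=1$ in \eqref{eq:proj}, we find $\ux\in E$ with
$|Q_{\ux,0}(\alpha)|\ge1/(2|E|)$. Put $Q_{\ux,\uj}=0$ for $|\uj|=T$,
and let $q_\uj=Q_{\ux,\uj}(\alpha)$ and
$\zeta=(q_{\ue_1},\dots,q_{\ue_w})$, where the $\ue_i$ are the unit
vectors. For $|\uj|<T$, the polynomial
$Q_{\ux,\ue_i}Q_{\ux,\uj}-Q_{\ux,\uj+\ue_i}$ belongs to $I_E$, so
$q_{\uj+\ue_i}\approx\zeta_iq_\uj$. By induction,
\[
 |q_\uj-\zeta^\uj q_0|\le\varepsilon e^{O(h)}\max\{1,\|\zeta\|\}^T
 \qquad(|\uj|\le T).
\]
The choices $\uj=T\ue_i$ show that $\|\zeta\|<1$ and
$\|\zeta\|^T\approx0$. Thus $q_\uj\approx\zeta^\uj q_0$.

Now take $P=X_iQ_{\ux,0}$ in \eqref{eq:proj}. After division by
$q_0$, Lemma \ref{lem:taylor} gives
\[
 \alpha_i\approx\sum_{|\uj|<T}\frac{\zeta^\uj}{\uj!}
 (\partial^\uj X_i)(\gamma(\ux))
 \approx X_i\big(\gamma(\ux)+\exp_G(\zeta,0)\big).
\]
The last $g_1$ coordinates of $\gamma(\ux)$ have modulus at least
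$e^{-h}$. Therefore $\alpha\in G(\bC)$, and
$\alpha=\gamma(\ux)+\exp_G(u)$ with $\|u-(\zeta,0)\|\approx0$. This
implies $|u|_n\approx0$, as required.
\end{proof}

\begin{proposition}
\label{prop:result}
For each non-empty subset $E$ of $B_n$, we have
\[
 \sum_{\alpha\in Z}\mu(\alpha)\min\{U,v_n(\alpha,E)\}
 \ge|E|\,U-O(n^\kappa h).
\]
\end{proposition}

\begin{proof}
Let $\cC$ be the convex set of all forms $F+e^{-U}F'$ of degree $2n$
with $F\in I_E$ and $\|F\|,\|F'\|\le1$. For each $\alpha\in Z$, Lemma
\ref{lem:close} provides $H_\alpha\in\cC$ with
\[
 |H_\alpha(\ua)|\ge\exp\big(-\min\{U,v_n(\alpha,E)\}-O(h)\big).
\]
Choose numbers $t_\alpha$ independently and uniformly in the unit
disc, and put $F_0=|Z|^{-1}\sum t_\alpha H_\alpha\in\cC$. For a given
$\alpha$, the inequality $|F_0(\ua)|\ge|H_\alpha(\ua)|/(2|Z|^2)$ fails
with probability at most $1/(4|Z|^2)$. So we may choose $F_0$ such
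that it holds for all $\alpha\in Z$. Lemma \ref{lem:size} then gives
\[
 \log|\Res(F_0,\dots,F_g)|
 \ge-\sum_{\alpha\in Z}k(\alpha)\min\{U,v_n(\alpha,E)\}-O(n^gh).
\]

By \eqref{eq:Fsmall}, \eqref{eq:proj} and the definition of $\cC$, we
can write $F_i=F_i^*+F_i'$ for $i=0,\dots,g$, with $F_i^*\in I_E$
moderate and $\|F_i'\|\le e^{-U+O(h)}$. By (R2), the polynomial
$\Res(F_0^*+tF_0',\dots,F_g^*+tF_g')$ vanishes to order at least
$\ell|E|$ at $t=0$. By (R1), it is bounded by $\exp(O(n^gh))$ for
$|t|=e^U$. Schwarz' lemma gives
\[
 \log|\Res(F_0,\dots,F_g)|\le-\ell|E|U+O(n^gh).
\]
We compare the two bounds and divide by $\ell$.
\end{proof}

\section{Estimates for the common zeros}
\label{sec:zeros}

We now show that, for most $\ux$, a single point of $Z_n$ accounts
for a large part of the contribution of $\ux$ to Proposition
\ref{prop:result}.

\begin{lemma}
\label{lem:nonzero}
For each orbit $Y\subset G(\Qbar)$ not contained in $Z_n$, we have
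\[
 \sum_{\alpha\in Y}\min\{U,v_n(\alpha,B_n)\}\ll\omega_n(Y).
\]
\end{lemma}

\begin{proof}
Choose $P\in\cF_n$ and $|\uj|<T$ such that $R=\partial^\uj P$ does not
vanish on $Y$. Since $2(T-1)<n^\tau$, hypothesis (i) and Lemma
\ref{lem:taylor} give
$\log|R(\alpha)|\le-\min\{U,v_n(\alpha,B_n)\}+O(h)$ whenever
$v_n(\alpha,B_n)>0$. We conclude by \eqref{eq:liouville}.
\end{proof}

The next lemma plays the role of the discriminant.

\begin{lemma}
\label{lem:disc}
Let $Y$ be a stable subset of $Z_n'$. For each $\ux\in B_n$ to which
some point of $Y$ is attached, choose such a point $\alpha_\ux$ with
$v_n(\alpha_\ux,\ux)$ maximal. Let $Y^*$ be the set of the remaining
attached points of $Y$. Then
\[
 \sum_{\alpha\in Y^*}v_n(\alpha,B_n)\ll\omega_n(Y).
\]
\end{lemma}

\begin{proof}
The complete intersection of $F_1,\dots,F_g$ has Hilbert series
$(1+t+\cdots+t^{2n-1})^g/(1-t)$. So it imposes independent conditions
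on forms of degree $2gn$, and so does each of its subschemes. In
particular, the linear forms $P\mapsto\partial^\uj P(\alpha)$ with
$\alpha\in Y$ and $|\uj|<T'$ are independent on polynomials of degree
at most $2gn$. Evaluating them at suitable monomials, we get a square
matrix with rows indexed by the pairs $(\alpha,\uj)$ and with
determinant $\Delta\ne0$. The Galois group permutes the rows, so
$\Delta^2\in\bQ$.

The entries of the row $(\alpha,\uj)$ are the values at $\alpha$ of
moderate polynomials with integer coefficients. At each place they
are bounded by $\max\{1,\|\alpha\|\}^{2gn}$, with an extra factor
$e^{O(h)}$ at infinity.

Let $\alpha\in Y^*$ be attached to $\ux$, and let $|\uj|<T'/2$. Apply
Lemma \ref{lem:taylor} to the points $\alpha_\ux$ and $\alpha$ with
$t=T'-|\uj|\ge T/4$. It shows that, after subtraction of a linear
combination of the rows belonging to $\alpha_\ux$, the row
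$(\alpha,\uj)$ has complex norm at most
$\exp(-v_n(\alpha,\ux)/4+O(h))$. Each point of $Y$ has $O(\ell)$ rows,
and each point of $Y^*$ has $\gg\ell$ rows to which this applies. The
product formula for $\Delta^2$ therefore gives
$\ell\sum_{\alpha\in Y^*}v_n(\alpha,B_n)\ll\ell\,\omega_n(Y)$.
\end{proof}

\begin{proposition}
\label{prop:single}
For all $\ux\in B_n$ with $O(n^{\kappa-\rho})$ exceptions, there is a
point $\alpha_\ux\in Z_n$ attached to $\ux$ such that
\[
 \mu(\alpha_\ux)\,v_n(\alpha_\ux,\ux)\ge U/(\log n)^2 .
\]
\end{proposition}

\begin{proof}
Let $E$ be the set of exceptions, supposed non-empty. We bound from
above the sum in Proposition \ref{prop:result}. By Lemmas
\ref{lem:size} and \ref{lem:nonzero}, the points outside $Z_n$
contribute $O(n^\kappa h)$. So do the points which are attached to no
element of $E$, since for them $v_n(\alpha,E)<c_0h$.

Divide $Z_n$ into the $O(\log n)$ stable sets $Y_i$ on which
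$2^i\le\mu<2^{i+1}$. By Lemma \ref{lem:disc}, the sets $Y_i^*$
together contribute $\ll\sum_i2^i\omega_n(Y_i)\ll n^\kappa h$. There
remains at most one point for each $i$ and each $\ux\in E$, and it
contributes less than $U/(\log n)^2$. Therefore
\[
 |E|\,U\ll|E|\,U/\log n+n^\kappa h,
\]
and so $|E|\ll n^{\kappa-\rho}$.
\end{proof}

\section{A descent}
\label{sec:descent}

Define
\[
 \chi=\frac{\beta-\tau}{\beta-\tau+\rho_0},\qquad
 \delta=\rho-\kappa+\chi r\sigma,\qquad
 \theta=\frac{\max\{0,\tau-1\}}{\kappa+\beta-1}\in[0,1).
\]
We have $\delta=\rho-\rho_0-(1-\chi)r\sigma$, so \eqref{eq:rho} says
that $\delta>(1-\chi)\max\{0,\tau-1\}$. Since
$\kappa-\chi r\sigma=(1-\chi)(\kappa+\beta-\tau)$, it follows that
\begin{equation}
\label{eq:delta}
 \delta>\theta(\kappa-\chi r\sigma)\ge0 .
\end{equation}
Put $\epsilon=\delta/4$ and $\Lambda=\kappa+\rho_0+3\epsilon$. From now
on, $m$ is a large integer and $N=|B_m|\asymp m^{r\sigma}$. A property
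holds for \emph{almost all} elements of a set depending on $m$ if the
proportion of exceptions tends to $0$ as $m\to\infty$.

\begin{proposition}
\label{prop:descent}
For each large $m$, there are a set $B_m^*$ consisting of almost all
points of $B_m$ and an injective map $f_m\colon B_m^*\to Z_m$ with the
following properties, where $\lambda_m$ is defined by
\[
 m^{\lambda_m(\ux)}=\min\big\{m^\Lambda,\ v_m(f_m(\ux),\ux)/h(m)\big\}.
\]
\begin{enumerate}
\item[a)] We have $\lambda_m\ge\rho_0+3\epsilon$ on $B_m^*$.
\item[b)] For each real $L$, the points $f_m(\ux)$ with
 $\lambda_m(\ux)\le L$ lie in a stable subset of $Z_m$ with at most
 $Nm^{L-\rho_0-3\epsilon}$ elements.
\item[c)] For $\ux\in B_m^*$, the only point $\alpha\in Z_m'$ with
 $v_m(\alpha,\ux)\ge m^{\rho_0+\epsilon}h(m)$ is $f_m(\ux)$.
\item[d)] We have $f_{m+1}(\ux)=f_m(\ux)$ for almost all $\ux\in B_m$.
\end{enumerate}
\end{proposition}

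\begin{proof}
Let $n$ be the least integer $\ge m$ such that
\begin{equation}
\label{eq:n}
 (m/n)^\tau h(n)\ge m^{\rho_0}h(m).
\end{equation}
As $h$ has order $\beta$, we have $n\le\lceil m^{1/\chi}\rceil$ and
$h(n)/h(m)\le n^{O(1)}$. In particular,
\begin{equation}
\label{eq:N}
 N\gg n^{\chi r\sigma},\qquad n^{\kappa-\rho}\ll Nn^{-\delta}.
\end{equation}
So Proposition \ref{prop:single}, at level $n$, provides a point
$\alpha_\ux\in Z_n$ for almost all $\ux\in B_m$. These points are
distinct. Let $\mu$ be the weight at level $n$. Its total mass is
$O(n^\kappa)$, so $\mu(\alpha_\ux)\le n^\kappa(\log n)/N$ for almost
all $\ux\in B_m$. We keep only these $\ux$. They satisfy
\begin{equation}
\label{eq:two}
 \mu(\alpha_\ux)v_n(\alpha_\ux,\ux)\ge\frac{n^\rho h(n)}{(\log n)^2},
 \qquad
 v_n(\alpha_\ux,\ux)\gg\frac{n^\delta h(n)}{(\log n)^3}.
\end{equation}

We claim that $\alpha_\ux\in Z_m$ for almost all of them. Since
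$h(k+1)/h(k)$ is bounded, we can go down from $n$ to $m$ in
$O(\log n)$ steps, each from an integer $k'$ to an integer $k<k'$ with
$h(k')\ll h(k)$, and hence with $k'\ll k$. Fix such a step and put
$Y=(Z_n\cap Z_{k'})\setminus Z_k$. It suffices to show that
$\alpha_\ux\in Y$ for only $O(Nn^{-c})$ of our points $\ux$, with a
fixed $c>0$.

Lemma \ref{lem:size}, at levels $k'$ and $n$, and the inequality
$\omega_k\le(k/n)\omega_n$ give
\begin{equation}
\label{eq:costs}
 \omega_k(Y)\ll k^\kappa h(k),\qquad
 \sum_{\alpha\in Y}\mu(\alpha)\omega_k(\alpha)\ll(k/n)n^\kappa h(n).
\end{equation}
Lemma \ref{lem:nonzero} applies at level $k$ to each orbit in $Y$. By
the first bound in \eqref{eq:costs}, the number of $\ux$ with
$\alpha_\ux\in Y$ and $v_k(\alpha_\ux,\ux)\ge k^\rho h(k)$ is
\[
 \ll k^{\kappa-\rho}\ll1+Nn^{-\delta}.
\]
Let $M$ be the number of the other $\ux$ with $\alpha_\ux\in Y$. Add
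the inequalities of Lemma \ref{lem:nonzero} over the orbits, first
with the weights $\mu$ and then without weights. Using
\eqref{eq:levels}, \eqref{eq:N}--\eqref{eq:costs} and
$h(k)\le(k/n)^\beta h(n)$, we obtain respectively
\begin{align*}
 M/N&\ll(n/k)^{\tau-1}\,n^{-\delta}(\log n)^2,\\
 M/N&\ll(k/n)^{\kappa+\beta-\tau}\,
        n^{\kappa-\chi r\sigma-\delta}(\log n)^3 .
\end{align*}
If $\tau\le1$, the first bound is enough. If $\tau>1$, multiply the
first bound to the power $1-\theta$ by the second to the power
$\theta$. The powers of $n/k$ cancel, leaving
\[
 M/N\ll n^{\theta(\kappa-\chi r\sigma)-\delta}(\log n)^3 .
\]
By \eqref{eq:delta}, this proves the claim.

Put $f_m(\ux)=\alpha_\ux$ whenever $\alpha_\ux\in Z_m$. From
\eqref{eq:levels}, \eqref{eq:n} and \eqref{eq:two}, we get
\[
 \mu(\alpha_\ux)v_m(\alpha_\ux,\ux)
   \gg\frac{n^\rho m^{\rho_0}h(m)}{(\log n)^2},
 \qquad
 v_m(\alpha_\ux,\ux)\gg\frac{n^\delta m^{\rho_0}h(m)}{(\log n)^3}.
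\]
The second inequality gives a). If $\lambda_m(\ux)\le L<\Lambda$, the
first gives $\mu(\alpha_\ux)\gg n^\rho m^{\rho_0-L}/(\log n)^2$. The
points of $Z_n\cap Z_m$ with such a weight form a stable set of
cardinality $O(n^{\kappa-\rho}m^{L-\rho_0}(\log n)^2)$. By
\eqref{eq:N}, this proves b) for $L<\Lambda$. For $L\ge\Lambda$, we
take all of $Z_m$, which has $O(m^\kappa)$ elements.

By Lemma \ref{lem:disc} at level $m$, applied to $Z_m'$, property c)
fails for $O(m^{\kappa-\rho_0-\epsilon})=o(N)$ points $\ux$. We
discard them and call the remaining set $B_m^*$.

Finally, almost all $\ux\in B_m$ belong to $B_m^*\cap B_{m+1}^*$. For
these, a) and \eqref{eq:levels} give
$v_m(f_{m+1}(\ux),\ux)\ge m^{\rho_0+\epsilon}h(m)$. We have
$\rho\ge\rho_0+\epsilon$ and $\omega_m(Z_{m+1})\ll m^\kappa h(m)$. So
Lemma \ref{lem:nonzero} at level $m$ shows that $f_{m+1}(\ux)\in Z_m$
with $O(m^{\kappa-\rho_0-\epsilon})$ exceptions. Then d) follows from
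c).
\end{proof}

\section{A note on lines in a box}
\label{sec:lines}

We need to know that many lines meet each of two dense sets twice,
in a fixed pattern.

\begin{proposition}
\label{prop:lines}
For each $c>0$ there are $q_0,c'>0$, depending only on $c$ and $r$,
with the following property for all large $S$. Let
$B=\{0,\dots,S\}^r$, and let $E,E'\subseteq B$ have at least $c|B|$
elements each. Then there are integers $0<i<i'<q\le q_0$ and at least
$c'|B|^2$ pairs $(\ux,\ut)\in(\bZ^r)^2$ such that
\[
 \ux,\ \ux+i\ut\in E
 \qquad\text{and}\qquad
 \ux+i'\ut,\ \ux+q\ut\in E'.
\]
\end{proposition}

\begin{proof}
Give $B$ the uniform probability measure, and let $a$ be the measure
of $E$. Fix a finite set of at least $32/c^4$ primes, all greater than
$16\cdot3^r/c^2$. For such a prime $q$, let $a+\phi_q$ be the
conditional expectation of the indicator function $1_E$ given the
residue modulo $q$. The functions $\phi_q$ have mean $0$ and are
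bounded by $1$. By the Chinese remainder theorem,
$\langle\phi_q,\phi_{q'}\rangle\to0$ for $q\ne q'$ as $S\to\infty$,
uniformly in $E$. Hence
\[
 \sum_q\|\phi_q\|_2^2=\Big\langle1_E,\sum_q\phi_q\Big\rangle
 \le\Big(\sum_q\|\phi_q\|_2^2+o(1)\Big)^{1/2}.
\]
So this sum is at most $2$, and some $q$ has $\|\phi_q\|_2\le c^2/4$.
Then $\langle a+\phi_q,1_{E'}\rangle\ge3c^2/4$. Thus there are at
least $(c^2/2)|B|^2/q^r$ pairs $(\ux,\ut)$ with $\ux\in E$ and
$\ux+q\ut\in E'$. They involve at most $3^r|B|/q^r$ vectors $\ut$.

Fix $\ut$, and consider those pairs for which $\ux+i\ut\notin E$
whenever $0<i<q/2$. The corresponding segments
$\{\ux+i\ut\,;\,0\le i<q/2\}$ are disjoint subsets of $B$, so there
are at most $2|B|/q$ such pairs. In the same way, at most $2|B|/q$
pairs satisfy $\ux+i'\ut\notin E'$ whenever $q/2<i'<q$. Discarding
both kinds, for all $\ut$, removes at most
$4\cdot3^r|B|^2/q^{r+1}\le(c^2/4)|B|^2/q^r$ pairs. Among the remaining
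ones, a proportion at least $1/q^2$ share the same $i$ and $i'$.
\end{proof}

\section{Exact relations among the zeros}
\label{sec:exact}

In this section, $h$, $T$ and $T'$ refer to level $m$. For
$\ux\in B_m^*$, write
\[
 f_m(\ux)=\gamma(\ux)+\exp_G(u(\ux)),\qquad
 |u(\ux)|_m=\exp(-v_m(f_m(\ux),\ux)).
\]
By Proposition \ref{prop:descent} a) and since $T=o(h)$, the vectors
$u(\ux)$ tend to $0$ uniformly as $m\to\infty$.

\begin{lemma}
\label{lem:rule}
Fix non-zero integers $a,b,c$ with $a+b=c$, and let $L$ be real.
Consider the triples $(\ux,\uy,\uz)$ of points of $B_m^*$ with
\[
 a\ux+b\uy=c\uz,\qquad
 \lambda_m(\ux),\lambda_m(\uy)\in[L,L+\epsilon],\qquad
 \lambda_m(\uz)\ge L .
\]
All but $O(N^2m^{-2\epsilon})$ of them satisfy
$au(\ux)+bu(\uy)=cu(\uz)$.
\end{lemma}

\begin{proof}
We use parts a) to c) of Proposition \ref{prop:descent}. By a), we may
assume that $L\ge\rho_0+3\epsilon$. Put $V=m^Lh$. By b), the points
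$f_m(\ux)$ and $f_m(\uy)$ lie in a stable set $Y\subseteq Z_m$ with
$|Y|\le Nm^{L-\rho_0-2\epsilon}$. For $\alpha\in G(\Qbar)$, let
$\pi(\alpha)$ be the number of pairs $(\alpha_1,\alpha_2)\in Y^2$ with
$a\alpha_1+b\alpha_2=c\alpha$. The function $\pi$ is invariant. Each
pair gives $O(1)$ points $\alpha$, and these satisfy
$\hgt(\alpha)\ll\hgt(\alpha_1)+\hgt(\alpha_2)+1$. Since
$\omega_m(Y)\ll m^\kappa h\ll Nm^{\rho_0}h$, we get
\begin{equation}
\label{eq:pi}
 \sum_\alpha\pi(\alpha)\omega_m(\alpha)
 \ll|Y|\,\omega_m(Y)\ll N^2m^{-2\epsilon}V .
\end{equation}

To each of our triples, associate the point
\[
 \alpha=\gamma(\uz)+\exp_G(\tilde u),\qquad
 \tilde u=\big(au(\ux)+bu(\uy)\big)/c .
\]
We have $c\alpha=af_m(\ux)+bf_m(\uy)$. As $f_m$ is injective, a given
$\alpha$ comes from at most $\pi(\alpha)$ triples. Moreover,
$|\tilde u|_m\le e^{-V+O(T)}$ and $|u(\uz)|_m\le e^{-V}$.

Let $R=\partial^\uj P$ with $P\in\cF_m$ and $|\uj|<T'$. Since
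$f_m(\uz)\in Z_m$, the derivatives $\partial^\ui R$ vanish at
$f_m(\uz)$ for $|\ui|<T-T'+1$. As $T-T'+1\ge T/2$, Lemma
\ref{lem:taylor} gives
\[
 |R(\alpha)|\le e^{-V/2+O(h)}\le e^{-V/3}.
\]
For each orbit outside $Z_m'$ on which $\pi>0$, choose such an $R$
which does not vanish on it. Add the inequalities
\eqref{eq:liouville} for these orbits, with the weights $\pi$. In view
of \eqref{eq:pi}, we find that $\alpha\notin Z_m'$ for only
$O(N^2m^{-2\epsilon})$ triples.

For the other triples, c) gives $\alpha=f_m(\uz)$. Since $\exp_G$ is
injective near $0$, this means that $\tilde u=u(\uz)$.
\end{proof}

\begin{proposition}
\label{prop:three}
We have $f_m(\ux)+f_m(\uy)=2f_m(\uz)$ for all but $o(N^2)$ of the
triples of points of $B_m^*$ with $\ux+\uy=2\uz$.
\end{proposition}

\begin{proof}
It suffices to prove this along a subsequence of any given sequence
of integers $m\to\infty$. So we may assume that the distribution of
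$\lambda_m$ on $B_m^*$ converges weakly to a probability measure on
$[0,\Lambda]$. Let $L_0$ be the least point of its support.

Suppose that the support contains a point $L_1>L_0$. Choose $\eta>0$
with $2\eta<\min\{\epsilon,L_1-L_0\}$. The sets
\[
 E=\{\ux\,;\,|\lambda_m(\ux)-L_0|<\eta\},\qquad
 E'=\{\ux\,;\,\lambda_m(\ux)>L_0+2\eta\}
\]
have $\gg N$ elements each. Proposition \ref{prop:lines} gives bounded
integers $0<i<i'<q$ and $\gg N^2$ pairs $(\ux,\ut)$. For $k=i'$ and
$k=q$, apply Lemma \ref{lem:rule} with $L=L_0-\eta$ to the relation
\[
 (i-k)\ux+k(\ux+i\ut)=i(\ux+k\ut).
\]
For at least one of the pairs, $u$ satisfies both corresponding
relations. Eliminating $u(\ux+i\ut)$ between them, we find
\[
 (q-i')\,u(\ux)=q\,u(\ux+i'\ut)-i'\,u(\ux+q\ut).
\]
The two points on the right belong to $E'$, so
$v_m(f_m(\ux),\ux)\ge m^{L_0+2\eta}h-O(T)$. For large $m$, this
contradicts $\lambda_m(\ux)<L_0+\eta<\Lambda$.

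The measure is therefore concentrated at $L_0$, and
$|\lambda_m(\ux)-L_0|<\epsilon/2$ for almost all $\ux$. We conclude by
Lemma \ref{lem:rule} with $a=b=1$ and $L=L_0-\epsilon/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Extend $f_m$ to a map from $B_m$ to $G(\Qbar)$ in any way, and put
$F(\ux)=f_m(2\ux)$ and $S=[m^\sigma/8]$. All cubes below are taken in
$\bZ^r$. By Proposition \ref{prop:three}, we have
$F(\ux)+F(\uy)=2f_m(\ux+\uy)$ for almost all pairs of points of
$[0,4S]^r$. Hence, uniformly for $\ut\in[0,2S]^r$, we have
\[
 F(\ux+\ut)+F(\uy)=F(\ux)+F(\uy+\ut)
\]
for almost all pairs of points of $[0,2S]^r$. So there is a point
$\varphi(\ut)\in G(\Qbar)$ such that
\begin{equation}
\label{eq:phi}
 F(\ux+\ut)-F(\ux)=\varphi(\ut)
\end{equation}
for almost all $\ux\in[0,2S]^r$, again uniformly in $\ut$.

Suppose that $\ut$ and $\ut+\ue_i$ lie in $[0,2S]^r$. There is an
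$\ux$ such that \eqref{eq:phi} holds for the three pairs
$(\ux,\ue_i)$, $(\ux+\ue_i,\ut)$ and $(\ux,\ut+\ue_i)$. This gives
$\varphi(\ut+\ue_i)=\varphi(\ut)+\varphi(\ue_i)$. So $\varphi$ extends
to a homomorphism on $\bZ^r$. By averaging, there is also a point
$\ux\in[0,S]^r$ such that \eqref{eq:phi} holds for almost all $\ut$.
Therefore $F$ agrees with an affine map
$\Phi_m\colon\bZ^r\to G(\Qbar)$ at almost all points of $[S,2S]^r$.

By Proposition \ref{prop:descent} d), the maps $\Phi_m$ and
$\Phi_{m+1}$ agree at almost all points of this cube. For large $m$
they agree at some $\ux$ and at all the points $\ux+\ue_i$, so they
are equal. Thus $\Phi_m=\Phi$ is independent of $m$ for large $m$.

The affine map $\Phi(\ux)-\gamma(2\ux)$ is equal to $\exp_G(u(2\ux))$
at almost all points of $[S,2S]^r$. So, for each large $m$, there is
an $\ux$ such that its values at $\ux,\ux+\ue_1,\dots,\ux+\ue_r$ are
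of this form, and these values tend to $0$ as $m\to\infty$. Its linear
part is therefore zero, and then so is its constant term. Hence
$\gamma_0,2\gamma_1,\dots,2\gamma_r$ are algebraic, and the theorem
follows.
\end{proof}

\section{Estimates for interpolation}
\label{sec:interp}

To prove Theorem \ref{thm:main}, we suppose that its inequality fails
for every large $n$ and we check the hypotheses of Theorem
\ref{thm:general}, with $w=1$. The points $\gamma(\ux)$ are then all
algebraic, a contradiction. We may again take $\beta$ finite. In this
section, $t=\lceil n^\tau\rceil$.

\begin{proof}[Proof of Theorem \ref{thm:main}, parts 1) and 2)]
Hypothesis (i) holds with $\cF_n=\{P_n\}$. For (ii), note that
$t|B_n|\le n$ for large $n$. Let $d$ be the minimum of $1$, of the
mutual distances of the points $\gamma(\ux)$ with $\ux\in B_n$ and, in
case 2), of their moduli. Let $R$ be their largest modulus. The
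hypotheses give $n\log((2+R)/d)=o(h)$.

Given $\ux\in B_n$ and $j<t$, put
$M(X)=\prod_{\uy\in B_n\setminus\{\ux\}}(X-\gamma(\uy))^t$. Let
$\phi(X)$ be $(X-\gamma(\ux))^j/j!$ in case 1), and
$(\log(X/\gamma(\ux)))^j/j!$ in case 2). Let $Q$ be the product of $M$
by the Taylor polynomial of $\phi/M$ of degree $t-1$ at $\gamma(\ux)$.
It has degree at most $n$ and the derivatives required in (ii). On the
disc of radius $d/2$ about $\gamma(\ux)$, we have
$|\phi/M|\le(2/d)^n$. So Cauchy's inequalities give
$\|Q\|\le((2+R)/d)^{O(n)}\le e^h$.
\end{proof}

For part 3), we use two known results. The first is a consequence of
Philippon's zero estimate \cite[Th\'eor\`eme 2.1]{P2}.

\begin{lemma}
\label{lem:zero}
Let $\cD$ be a non-zero translation-invariant derivation on
$\bC\times(\bC^\times)^r$, let $\Sigma$ be a finite subset of this
group containing the neutral element, and let $K\in\bN$. Let $R\ne0$
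be a polynomial whose partial degrees are bounded by positive integers
$D_0,\dots,D_r$. Suppose that $\cD^iR$ vanishes at all sums of $r+1$
elements of $\Sigma$, for $0\le i\le(r+1)K$. Then $R$ vanishes on a
coset of a connected algebraic subgroup $H$ such that
\[
 (K+1)^s\,|(\Sigma+H)/H|\le(r+1)!\,D_0\cdots D_r,
\]
where $s=0$ if $\cD$ is tangent to $H$, and $s=1$ otherwise.
\end{lemma}

The second is the arithmetic Nullstellensatz of Krick, Pardo and
Sombra \cite[Theorem 1]{KPS}.

\begin{lemma}
\label{lem:KPS}
Let $R_1,\dots,R_s\in\bZ[X_1,\dots,X_k]$ have degree at most $d$, norm
at most $e^H$, and no common zero in $\bC^k$. Then some non-zero
integer can be written as $\sum A_iR_i$ with
$A_i\in\bZ[X_1,\dots,X_k]$, $\deg A_i\le4kd^k$ and
$\log\|A_i\|\ll_kd^k(H+\log s+d)$.
\end{lemma}

\begin{proposition}
\label{prop:interp}
In the situation of part 3) of Theorem \ref{thm:main}, with
$\rho_0>0$, hypothesis (ii) holds for every large $n$.
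\end{proposition}

\begin{proof}
Translation by $(\xi_0,\eta_0)$ commutes with $\partial$ and changes
norms by a factor $e^{O(n)}$. So we may assume that
$(\xi_0,\eta_0)=(0,1)$, provided that we obtain norms $e^{o(h)}$. Put
$L=[n/2]$ and $S=[n^\sigma]$. As $r\sigma<2-\tau<1$, we have $S\le n$.
Consider the matrix $M$ with entries
\[
 \partial^j(X^iY^k)(\xi(\ux),\eta(\ux))
 =\eta(\ux)^k\sum_{l=0}^{\min(i,j)}
  l!\binom il\binom jl\xi(\ux)^{i-l}k^{j-l},
\]
whose rows are indexed by $\ux\in B_n$ and $0\le j<t$, and whose
columns are indexed by $0\le i,k\le L$. We first regard
$\xi_1,\dots,\xi_r,\eta_1,\dots,\eta_r$ as variables. Let $\Pi$ be the
product of $\eta_1\cdots\eta_r$, of the linear forms $\xi(\ux)$ with
$0<\|\ux\|\le S$, and of the numerators of the $\eta(\ux)-1$ with
$0<\|\ux\|\le nS$. We claim that, for $n$ large in terms of $r$,
$\sigma$ and $\tau$, the rows of $M$ are independent at every point
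where $\Pi\ne0$.

We use the symmetry of the above formula, an instance of the
Fourier--Borel duality \cite[Ch.~13]{W}. With
$\cD=\partial/\partial X+\sum_{l=1}^r\xi_lY_l\,\partial/\partial Y_l$,
the displayed entry is also equal to
\[
 \cD^i\big(X^jY_1^{x_1}\cdots Y_r^{x_r}\big)
 (k,\eta_1^k,\dots,\eta_r^k).
\]
A relation between the rows thus gives a polynomial $R\ne0$ to which
Lemma \ref{lem:zero} applies, with $D_0=t$, $D_1=\cdots=D_r=S$,
$K=[L/(r+1)]$ and
$\Sigma=\{(k,\eta_1^k,\dots,\eta_r^k)\,;\,0\le k\le K\}$.

The resulting subgroup $H$ is $\{0\}\times H_1$ or $\bC\times H_1$ for
a subtorus $H_1$. In the first case, $s=1$ and the points of $\Sigma$
are distinct modulo $H$. In the second case, as $R$ vanishes on a
coset of $H$, the independence of characters shows that some monomial
$Y_1^{x_1}\cdots Y_r^{x_r}$ with $0<\|\ux\|\le S$ is trivial on $H_1$.
Since $\xi(\ux)\ne0$ and $\eta(k\ux)\ne1$ for $1\le k\le K$, we reach
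the same conclusion. Hence $(K+1)^2\le(r+1)!\,tS^r$. This is false for
large $n$ because $r\sigma+\tau<2$, and the claim is proved.

Let $X_0$ be a new variable. The maximal minors of $M$ and the
polynomial $1-X_0\Pi$ thus have no common zero in $\bC^{2r+1}$. There
are at most $2^{n^2}$ of these polynomials. Their degrees are
$O(n^{2r+2})$, and the logarithms of their norms are
$O(n^{2r+2}\log n)$. At the given point, \eqref{eq:Da} and
\eqref{eq:Dm} yield $\log^+(1/|\Pi|)\ll n^{2r+2+2A}$. Evaluate the
identity of Lemma \ref{lem:KPS} at that point, with $X_0=1/\Pi$. It
shows that some maximal minor $\Delta$ of $M$ satisfies
\[
 \log^+(1/|\Delta|)\ll n^{(2r+2)(2r+1)}\,n^{2r+2+2A}
 =n^{(2r+2)^2+2A}=o(h).
\]
All minors of $M$ have modulus at most $\exp(O(n^4\log n))$. Cramer's
rule therefore provides the polynomials required in (ii), with norm
$e^{o(h)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 3)]
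Write $P_n=Y^kP$ with $P$ not divisible by $Y$. Let $\cF_n$ consist of
the non-zero polynomials among $P,\partial P,\dots,\partial^nP$. Let
$R$ be an irreducible factor of $P$. If $R$ divided $\partial R$, it
would be an eigenvector of $\partial$, hence a constant multiple of
$Y$, which is excluded. So each application of $\partial$ lowers the
multiplicity of $R$ by one, until it reaches $0$. The elements of
$\cF_n$ thus have no common factor, and their homogenizations have
finitely many common zeros in $\bP^2(\bC)$.

These polynomials have degree at most $n$ and norm at most $e^{2h}$.
Since $\partial^jP=Y^{-k}(\partial-k)^jP_n$, we have
\[
 |\partial^jP(\gamma(\ux))|\le\exp(-n^\rho h+O(h))
 \qquad(\ux\in B_n,\ j<n^\tau).
\]
As $\tau>1$, hypothesis (i) holds after replacing $h$ by $2h$ and
decreasing $\tau$ and $\rho$ slightly. If these changes are small
enough, they preserve \eqref{eq:rho} and the inequalities $\tau>1$ and
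$\rho_0>0$. Proposition \ref{prop:interp} then gives (ii).
\end{proof}

\appendix
\section{Construction of polynomials by the box principle}
\label{sec:box}

We record the standard argument which limits our estimates (compare
\cite[Proposition A.1]{R2}).

\begin{proposition}
Let $G$, $\gamma$, $h$ and $\rho_0$ be as in Theorem
\ref{thm:general}, and let $0<\rho<\rho_0$. For every large $n$, there
is a non-zero polynomial $P\in\bZ[X_1,\dots,X_g]$, of degree at most
$n$ and norm at most $e^{h(n)}$, with
$|\partial^\uj P(\gamma(\ux))|\le\exp(-n^\rho h(n))$ for all
$\ux\in B_n$ and $|\uj|<n^\tau$.
\end{proposition}

\begin{proof}
There are at least $\exp(n^gh/g!)$ polynomials of degree at most $n$
with integer coefficients in $[0,e^h]$. Each of them gives a vector of
$O(n^{g-\rho_0})$ values, of modulus at most $e^{O(h)}$. These vectors
lie in $\exp(O(n^{g-\rho_0+\rho}h))$ boxes of diameter
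$\exp(-n^\rho h)$. For large $n$, two of the polynomials fall in the
same box, and we take their difference.
\end{proof}

\end{document}
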